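\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lper}{\mathcal{L}_{\mathrm{per}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\de}{\mathrm{de}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
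\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Global Identifiability in Non-Gaussian\\ Graphical Discrete Lyapunov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete Lyapunov model describes a first-order vector autoregression that is observed only once, in equilibrium. We ask whether the law of this snapshot determines the transition matrix when the graph is unknown and may have cycles. We prove that it does, apart from the self-loop weights of isolated vertices, at \emph{every} point of an explicit open set of matrices. This set contains all stable acyclic matrices with positive diagonal and all stable matrices at distance less than $1/2$ from the identity. The independent errors may have any non-Gaussian laws with a finite moment of some positive order. For almost every matrix on a graph with all self-loops and no isolated vertex, one non-Gaussian error in each source component already determines the matrix up to signs. The main tool is a uniqueness theorem for independent component analysis with infinitely many sources. Finally, we characterize the directed graphs, with or without self-loops, that are generically identifiable from finitely many cumulants. The criterion can be checked in polynomial time and answers a question of Recke et al.
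\end{abstract}

\section{Introduction}

Many dynamical systems can be measured only once. A cell is destroyed when it is sequenced, so a gene regulatory network has to be inferred from independent snapshots rather than from trajectories \cite{young}. The basic linear model for such data is the vector autoregression
\begin{equation}\label{eq:var}
X_t=AX_{t-1}+\varepsilon_t,
\end{equation}
where $A\in\R^{p\times p}$ and the errors $\varepsilon_t$ are independent copies of a vector with independent coordinates. If the spectral radius of $A$ is less than one, a snapshot taken in equilibrium is distributed as
\begin{equation}\label{eq:steady}
X=\sum_{k\geq0}A^k\varepsilon_k .
\end{equation}
The non-zero entries of $A$ form a directed graph, in which cycles represent feedback. The laws \eqref{eq:steady} that are compatible with a given graph make up its \emph{graphical discrete Lyapunov model}. Causal discovery in these models is possible only if the law of $X$ determines $A$.

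For Gaussian errors this requires strong prior knowledge of the parameters \cite{young}. Recke, Lumpp, Kushnerchuk, Oldekop, Li, Coons and Robeva \cite{recke} began the study of non-Gaussian errors. For a known graph with all self-loops and no isolated vertex, they showed that cumulants of order at most four generically determine $A$ up to finitely many choices, and uniquely if the graph is otherwise acyclic. They gave examples of both identifiable and non-identifiable graphs with missing self-loops and asked for a complete characterization. They also named learning the graph as a main open problem. Luo and Robeva \cite{luo} have since proved a structural identifiability result for directed acyclic graphs (DAGs) with all self-loops, using cumulants of all orders, and given a learning algorithm for directed trees. In the continuous-time counterpart \cite{varando,dettling}, Recke and Hansen \cite{reckehansen} proved generic identifiability up to scale for connected graphs with all self-loops.

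For static linear models, the standard is higher. Independent component analysis \cite{comon} and the linear non-Gaussian acyclic model \cite{shimizu} are identifiable at every parameter value, for arbitrary non-Gaussian errors and with no knowledge of the graph. These results rest on the Darmois--Skitovich theorem and its multivariate form \cite[Chapter 10]{klr}, which concern finite sums of independent variables. The sum \eqref{eq:steady} is infinite, its coefficient vectors accumulate, and they carry no time labels.

In this work, we obtain a result of the same kind for steady states, and we allow cycles. Theorem~\ref{thm:global} identifies the matrix and its graph on an explicit open set, with no exceptional parameters other than the self-loop weights of isolated vertices. No cumulants need to exist, so Cauchy errors are covered. Theorem~\ref{thm:one} shows that, for almost every $A$, most errors may even be Gaussian: in a strongly connected graph with all self-loops, a single non-Gaussian error determines $\pm A$ among all stable matrices. Theorem~\ref{thm:graphs} settles the characterization problem of \cite[Section 4.2]{recke} by a condition on vertex-disjoint paths.

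The paper has the following structure. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lines} shows that a steady state determines the directions of its non-Gaussian impulse responses. Section~\ref{sec:global} passes from these directions to the matrix. Section~\ref{sec:graphs} treats generic identifiability for arbitrary directed graphs, and Section~\ref{sec:discussion} lists what remains open. The longer proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}

We work with full distributions in Sections~\ref{sec:lines} and~\ref{sec:global} and with cumulants in Section~\ref{sec:graphs}. This section introduces both settings.

\subsection{Steady States and Graphs}

Coordinates are indexed by $V=\{0,\dots,p-1\}$. We write $[v]$ for the line spanned by $v\neq0$ and call the lines $[e_i]$ the \emph{axes}. A vector is \emph{mixed} if it has at least two non-zero coordinates. A matrix is \emph{stable} if its spectral radius is less than one. Constant random variables count as Gaussian.

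\begin{definition}
A \emph{system} is a pair $(A,\varepsilon)$, where $A\in\R^{p\times p}$ is stable and $\varepsilon$ is a random vector with independent coordinates such that $\mathbb E|\varepsilon|^\alpha<\infty$ for some $\alpha>0$. Its \emph{steady state} is the law of \eqref{eq:steady}. The $i$th coordinate of $\varepsilon$ is the \emph{error at} $i$.
\end{definition}

Since $\varepsilon_0$ is an independent summand of $X$, the moment condition holds for $\varepsilon$ if and only if it holds for $X$. It is therefore a condition on the observed law.

The \emph{graph of} $A$ has an edge $i\to j$ when $a_{ji}\neq0$. For a directed graph $G=(V,E)$, let $\R^E$ be the set of matrices whose graph is contained in $G$, and let $\R^E_{\mathrm{stab}}$ consist of the stable ones. We write $\pa(j)$ for the parents of $j$, which include $j$ if it has a self-loop. Let $\ch^k(i)$ be the set of endpoints of walks of length $k$ from $i$, and put $\de(i)=\bigcup_{k\geq0}\ch^k(i)$. A vertex is a \emph{sink} if it has no edge to another vertex, and it is \emph{isolated} if it also has no edge from another vertex. A \emph{source component} is a strongly connected component that no edge enters. Our DAGs may have self-loops.

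\subsection{Cumulant Models and Identifiability}

For a tensor $T$, let $B\cdot T$ denote multiplication by $B$ along every mode. If the error at $i$ has $m$th cumulant $w_i^{(m)}$, then the $m$th cumulant tensor of $X$ is
\begin{equation}\label{eq:cum}
T_m=\sum_{i\in V}w_i^{(m)}\sum_{k\geq0}(A^ke_i)^{\otimes m}.
\end{equation}
It is the unique solution of the discrete Lyapunov equation $T_m-A\cdot T_m=\mathrm{diag}(w^{(m)})$, and so it is a rational function of the parameters \cite{recke}. The \emph{$n$th-order model} of $G$ is parametrized by
\[
\varphi_{G,\leq n}:\ \R^E_{\mathrm{stab}}\times\R^p_+\times(\R^p)^{n-2}\ni(A,w^{(2)},\dots,w^{(n)})\longmapsto(T_2,\dots,T_n).
\]
It is \emph{generically identifiable} if the fiber through every parameter outside some proper algebraic subset is a single point. It is \emph{locally identifiable} if these fibers are finite. Our results are unchanged if the error cumulants are confined to a smaller open set, as they are in \cite{recke}. A family of numbers is called \emph{generic} if it is algebraically independent over $\Q$. Almost every $A\in\R^E$ has generic edge weights.

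\section{Impulse Lines}\label{sec:lines}

In this section, we split a steady state into its contributions along individual lines and show that each contribution can be recovered. For functions $f$ and $g$ defined near the origin, we write $f\equiv g$ if $f-g$ agrees with a polynomial on some neighborhood of the origin. The characteristic function of $\xi$ is denoted by $\phi_\xi$.

\begin{definition}
Let $0<\beta<\alpha\leq2$. An \emph{$(\alpha,\beta)$-series} is a sum $\sum_jv_j\xi_j$, convergent in distribution, with the following properties. The $v_j\in\R^p$ are non-zero and $\sum_j|v_j|^\beta<\infty$. The $\xi_j$ are independent real random variables with $\mathbb E|\xi_j|^\alpha<\infty$, and only finitely many laws occur among them. The \emph{component} of the series along a line $\ell$ is the function, defined for $u$ near $0$,
\[
F_\ell(u)=\sum_{j:\,v_j\in\ell}\log|\phi_{\xi_j}(\ip{v_j}{u})|^2 .
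\]
\end{definition}

\begin{theorem}\label{thm:ica}
Let $\ell$ be a line in $\R^p$.
\begin{enumerate}
\item An $(\alpha,\beta)$-series has $F_\ell\equiv0$ if and only if $\xi_j$ is Gaussian whenever $v_j\in\ell$.
\item If two $(\alpha,\beta)$-series have the same law, then their components satisfy $F_\ell\equiv F'_\ell$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:lines} contains the proof. For finite sums this is the classical uniqueness of linear structure \cite[Chapter 10]{klr}, which is proved by removing one direction at a time with finite differences. That procedure does not terminate here. Ramachandran and Ibragimov extended the Darmois--Skitovich theorem to two independent infinite linear forms under boundedness conditions on ratios of coefficients; see \cite{ibragimov}. Theorem~\ref{thm:ica} places no condition on the directions, which may be dense. Our proof uses a vector-valued Mellin transform. The use of such transforms and exponential sums in characterization problems goes back to Linnik \cite[Chapter 2]{klr}.

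The steady state of a system is an $(\alpha,\beta)$-series for all small $\alpha$ and all $\beta<\alpha$. Its coefficients are the non-zero impulse responses $A^ke_i$. This gives the following consequence.

\begin{corollary}\label{cor:lines}
The steady state of a system $(A,\varepsilon)$ determines the set of \emph{impulse lines}
\[
\Lc=\{[A^ke_i]:\ k\geq0,\ A^ke_i\neq0,\ \text{the error at $i$ is non-Gaussian}\}.
\]
It also determines each component $F_\ell$ up to a polynomial.
\end{corollary}

\begin{example}
Consider the edge $0\to1$ with weight $b\neq0$, self-loops of weight $a\in(0,1)$ at both vertices, and non-Gaussian errors. Then $A^ke_0=a^{k-1}(a,kb)^T$, so the impulse lines accumulate at $[e_1]$. For the reversed edge they accumulate at $[e_0]$. A snapshot thus reveals the direction of the edge.
\end{example}

\section{Global Identifiability}\label{sec:global}

We now recover $A$ without knowing its graph. Section~\ref{sec:sector} gives a result for all parameter values in an open set. Section~\ref{sec:one} gives one for almost all parameter values, and Section~\ref{sec:non} explains why hypotheses are needed.

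\subsection{Identifiability at Every Parameter Value}\label{sec:sector}

For an invertible matrix $A$, let $\vartheta(A)\in[0,\pi]$ be the largest value of $|\arg\lambda|$ over its eigenvalues $\lambda$. It measures how far the dynamics can rotate in one time step.

\begin{theorem}\label{thm:global}
Let $(A,\varepsilon)$ and $(B,\eta)$ be systems with the same steady state. Suppose that $A$ and $B$ are invertible, have non-zero diagonal entries, and satisfy
\[
\vartheta(A)<\pi/6,\qquad \vartheta(A)+\vartheta(B)<\pi/2 .
\]
\begin{enumerate}
\item If all coordinates of $\varepsilon$ are non-Gaussian, then $A$ and $B$ have the same graph. They agree in every entry, except possibly the self-loop weights of isolated vertices.
\item Let $J$ be the set of non-sinks of $A$ at which $\varepsilon$ is non-Gaussian. If the vectors $A^ke_i$ with $i\in J$ and $k\geq0$ span $\R^p$, then $B=A$.
\end{enumerate}
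\end{theorem}

The proof is given in Appendix~\ref{app:global}. We attach a length to each non-periodic impulse line, so that both matrices permute one countable set of vectors. A theorem of Ghioca and Nguyen \cite{gn} on intersections of orbits and a lemma of Frobenius \cite{frobenius} then force $AB=BA$. Once the matrices commute, the infinite sums cancel and a finite problem remains.

Let $\mathcal A$ be the open set of stable invertible matrices with non-zero diagonal entries and $\vartheta(A)<\pi/6$. It contains every matrix whose graph is a DAG with self-loop weights in $(0,1)$. It also contains every stable matrix with $\|A-I\|<1/2$ in operator norm, and so it contains matrices on every graph with all self-loops.

\begin{corollary}\label{cor:global}
Among systems with matrix in $\mathcal A$, the steady state of a system with non-Gaussian errors determines its graph. If no vertex is isolated, it also determines the matrix, and it determines $\phi_\varepsilon$ near the origin.
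\end{corollary}

The last claim follows from $\phi_X(u)=\phi_X(A^Tu)\phi_\varepsilon(u)$. Isolated vertices were recognized as an obstacle to global identifiability in \cite[Section 2.3]{recke}. On $\mathcal A$ they are the only obstacle. A standard minimum distance argument now yields consistent estimation.

\begin{corollary}
Let $\mathcal K\subset\mathcal A$ be compact, and let $\mathcal P$ be the set of product laws with $\mathbb E|\eta|^\alpha\leq M$, for fixed $\alpha\in(0,1]$ and $M<\infty$. Draw $N$ independent snapshots from a system $(A,\varepsilon)\in\mathcal K\times\mathcal P$ with non-Gaussian errors and no isolated vertex. Let $(\hat A_N,\hat\eta_N)\in\mathcal K\times\mathcal P$ minimize the Prokhorov distance between its steady state and the empirical law. Then $\hat A_N\to A$ almost surely.
\end{corollary}

\begin{proof}
The set $\mathcal K\times\mathcal P$ is compact when $\mathcal P$ has the weak topology. The tails of \eqref{eq:steady} have uniformly small $\alpha$th moments on this set, so the steady state depends continuously on the system. The empirical law converges almost surely. Hence every limit point of $(\hat A_N,\hat\eta_N)$ has the true steady state, and Theorem~\ref{thm:global} applies.
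\end{proof}

\subsection{One Non-Gaussian Error per Source Component}\label{sec:one}

If a null set of matrices $A$ is discarded, all conditions on the spectrum and on the competing system can be dropped. The null set does not depend on the error laws.

\begin{theorem}\label{thm:one}
Let $G$ be a directed graph with all self-loops and no isolated vertex, and let $A\in\R^E_{\mathrm{stab}}$ have generic edge weights. Let $(A,\varepsilon)$ be a system with a non-Gaussian error in each source component of $G$. If any system $(B,\eta)$ has the same steady state, then $B=AC$, where $C$ is a diagonal matrix with entries $\pm1$ that are constant on each connected component of $G$. In particular, $B$ has graph $G$.
\end{theorem}

Appendix~\ref{app:one} contains the proof. Independent component analysis tolerates at most one Gaussian source \cite{comon}. Here, all errors but one may be Gaussian if $G$ has a single source component.

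\begin{remark}
The signs cannot be removed in general, since $A$ and $-A$ have the same steady state when the errors are symmetric. One skewed error at a non-sink removes the sign of its component, provided third moments exist. Indeed, suppose that $G$ is connected and $B=-A$. Then $T_3\pm A\cdot T_3$ are both diagonal. Hence $T_3=\sum_it_ie_i^{\otimes3}$, and $\sum_it_i(Ae_i)^{\otimes3}$ is diagonal. Contracting with the $i$th row of $A^{-1}$ shows that $t_i(Ae_i)^{\otimes2}$ is diagonal. So $t_i=0$ at all non-sinks, and then $w^{(3)}_i=0$ at all non-sinks.
\end{remark}

\subsection{Nonidentifiable Systems}\label{sec:non}

\begin{example}\label{ex:rotation}
The bound $\pi/2$ in Theorem~\ref{thm:global} is sharp. Let $R_t$ be the rotation of the plane by $t$. Take $A=\rho R_t$ and $B=\rho R_{t-\pi/2}$ with $0<\rho<1$ and $0<t<\pi/2$, and let both errors have the same symmetric law. A quarter turn preserves the law of $\varepsilon$, so $A^k\varepsilon$ and $B^k\varepsilon$ have the same law for every $k$. The steady states agree, while $\vartheta(A)+\vartheta(B)=\pi/2$.
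\end{example}

\begin{example}
A negative self-loop can hide the direction of an edge, even in a DAG. For $0<a<1$, let
\[
A=\begin{pmatrix}a&0\\a&-a\end{pmatrix},
\]
and let the errors be centered Cauchy variables with scales $1-a^2$ and $1-a$. Since $A^2=a^2I$, we find
\[
\phi_X(u)=\exp(-|u_0|-|u_1|-a|u_0+u_1|).
\]
This function is symmetric in $u_0$ and $u_1$. The same law therefore arises from the edge $1\to0$.
\end{example}

\section{Generic Identifiability for All Directed Graphs}\label{sec:graphs}

In this section the graph $G$ is known but arbitrary, and we return to the cumulant models. The \emph{unrolled graph} of $G$ has a node $(v,d)$ for each $v\in V$ and each \emph{depth} $d\geq1$. It has an edge $(v,d+1)\to(v',d)$ of weight $a_{v'v}$ whenever $v\to v'\in E$. We call $(v,d)$ \emph{visible} if $|\ch^d(v)|\geq2$. For generic $A$, this means that $A^de_v$ is mixed.

\begin{definition}
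The graph $G$ satisfies the \emph{linking condition} if, for every $j\in V$, the unrolled graph contains $|\pa(j)|$ vertex-disjoint directed paths from visible nodes of depth at most $p$ to the nodes $(u,1)$, $u\in\pa(j)$. Paths of length zero are allowed.
\end{definition}

The condition can be decided by $p$ maximum flow computations on networks with $O(p^2)$ nodes.

\begin{theorem}\label{thm:graphs}
For any directed graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ satisfies the linking condition;
\item the $n$th-order model of $G$ is generically identifiable for all sufficiently large $n$;
\item the $n$th-order model of $G$ is locally identifiable for some $n$.
\end{enumerate}
If the linking condition fails, then the fiber of $\varphi_{G,\leq n}$ through every parameter is infinite, for every $n$.
\end{theorem}

The proof is given in Appendix~\ref{app:graphs}. Linkings in unrolled graphs are familiar from structural control theory, where they give upper bounds on generic ranks \cite{murota}. Since each weight recurs at every depth, attaining the bound needs a separate argument. The other main step is to exclude matrices that produce the same impulse responses in a different order.

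\begin{example}
Suppose that $G$ has all self-loops and no isolated vertex. Then $(u,1)$ is visible for every non-sink $u$. For a sink $j$, we add the path $(u,2)\to(j,1)$, where $u\neq j$ is a parent of $j$. So the linking condition holds. It can also hold with no self-loops at all. For the edges $0\to1$, $1\to0$, $1\to2$, $2\to0$, the nodes $(1,1)$ and $(1,2)$ are visible, and the latter has edges to $(0,1)$ and $(2,1)$.
\end{example}

\begin{example}
The criterion explains two graphs that were treated individually in \cite[Section 4]{recke}. The diamond has edges $0\to0$, $0\to1$, $0\to2$, $1\to3$, $2\to3$. The nodes $(1,1)$ and $(2,1)$ are not visible and can be entered only from $(0,2)$, so the condition fails at $j=3$. Now add the edges $1\to4$ and $3\to4$. The node $(1,1)$ becomes visible. Together with $(0,2)\to(2,1)$ it gives a linking for $j=3$, and together with $(0,3)\to(1,2)\to(3,1)$ it gives one for $j=4$. The larger graph is thus generically identifiable.
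\end{example}

\section{Discussion}\label{sec:discussion}

We have shown that one equilibrium snapshot determines the graph and the dynamics of a non-Gaussian vector autoregression throughout an open class that includes feedback. We have also determined which directed graphs are generically identifiable from cumulants.

Several questions remain. We do not know whether $\pi/6$ in the definition of $\mathcal A$ can be raised; by Example~\ref{ex:rotation}, it cannot exceed $\pi/4$. The order $n$ in Theorem~\ref{thm:graphs} comes from a Noetherian argument, and we have no explicit bound for it. A steady state exists under a logarithmic moment condition, whereas our proof needs a moment of positive order. Lastly, the minimum distance estimator comes with neither a convergence rate nor an efficient algorithm.

\appendix

\section{Proofs for Section~\ref{sec:lines}}\label{app:lines}

The analytic content of Theorem~\ref{thm:ica} is the following statement.

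\begin{proposition}\label{prop:ridge}
Let $0<\beta<\alpha$, and let $f_1,\dots,f_N$ be even continuous functions near $0$ with $f_i(t)=O(|t|^\alpha)$. Let $(v_j)$ be a finite or countable family of non-zero vectors in $\R^p$ with $\sum_j|v_j|^\beta<\infty$, and let $i(j)\in\{1,\dots,N\}$. If $\sum_jf_{i(j)}(\ip{v_j}{u})=0$ for all $u$ near $0$, then for every line $\ell$,
\[
\sum_{j:\,v_j\in\ell}f_{i(j)}(\ip{v_j}{u})\equiv0 .
\]
\end{proposition}

\begin{proof}
After rescaling, we may assume that $\lambda_j:=|v_j|\leq1$, that the $f_i$ are continuous on $[-1,1]$, and that the identity holds for $|u|\leq1$. Extend the $f_i$ by zero outside $[-1,1]$. Let $\Lambda$ be the set of lines $[v_j]$, with unit vectors $\theta_\ell\in\ell$. Let $\mathcal E$ be the Banach space of absolutely summable complex families indexed by $\Lambda$. Define $g(t)\in\mathcal E$ by
\[
g_\ell(t)=\sum_{j:\,v_j\in\ell}f_{i(j)}(\lambda_jt),\qquad\text{so that}\qquad\|g(t)\|\leq C\min(|t|^\alpha,|t|^\beta).
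\]
We must show that each $g_\ell$ is a polynomial on some interval $[0,\delta]$ and that this polynomial is even.

For a homogeneous polynomial $Q$ of even degree and $b\in\mathcal E$, put $Q[b]=\sum_\ell Q(\theta_\ell)b_\ell$. These bounded functionals separate the points of $\mathcal E$, because $Q=\ip{\theta_\ell}{\cdot}^{2m}$ gives $Q[b]\to b_\ell$ as $m\to\infty$.

\textbf{Step 1:} The function $Q[g(t)]$ is an even polynomial on $[-1,1]$ that vanishes at $0$.

Let $Q$ have degree $2m$. For all integers $n\geq n_0$, with $n_0$ large, the function $\chi_n(u)=(1-|u|^2)_+^{n-(p-1)/2}$ is of class $C^{2m}$. Its integral over the hyperplane $\ip{\theta_\ell}{u}=t$ is $c_n(1-t^2)_+^n$ with $c_n>0$. The corresponding integral of $Q(\partial)\chi_n$ is therefore $c_nQ(\theta_\ell)\partial_t^{2m}(1-t^2)_+^n$. Integrating $\sum_\ell g_\ell(\ip{\theta_\ell}{u})=0$ against $Q(\partial)\chi_n$ gives
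\[
\int_{-1}^1Q[g(t)]\,\partial_t^{2m}(1-t^2)^n\,dt=0\qquad(n\geq n_0).
\]
Every even test function on $(-1,1)$ is a $C^{2m}$-limit of even polynomials divisible by $(1-t^2)^{n_0}$. Since $Q[g]$ is even, its distributional derivative of order $2m$ vanishes. This proves the claim.

\textbf{Step 2:} Meromorphic continuation of the Mellin transform.

Consider the $\mathcal E$-valued functions
\[
L(s)=\int_0^1g(t)t^{-s-1}dt,\qquad R(s)=\int_1^\infty g(t)t^{-s-1}dt,\qquad M_i(s)=\sum_{j:\,i(j)=i}\lambda_j^s\,\delta_{[v_j]},
\]
where $\delta_\ell\in\mathcal E$ is the indicator of $\ell$. The function $L$ is holomorphic for $\re s<\alpha$, and $R$ and the $M_i$ are holomorphic for $\re s>\beta$. On the strip $\beta<\re s<\alpha$, a change of variables gives
\begin{equation}\label{eq:mellin}
L(s)+R(s)=\sum_{i=1}^NM_i(s)\int_0^1f_i(t)t^{-s-1}dt .
\end{equation}
By Step 1, $Q[L(s)]$ is a finite linear combination of the functions $1/(n-s)$, $n=2,4,\dots$. Call this rational function $\rho_Q(s)$.

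Let $r$ be the largest dimension of $\spn\{M_1(s),\dots,M_N(s)\}$ for $\re s>\beta$. Relabel so that $M_1,\dots,M_r$ are independent at some point. As the functionals separate points, there are $Q_1,\dots,Q_r$ for which the matrix $K(s)=(Q_a[M_i(s)])_{a,i\leq r}$ has determinant $\Delta(s)$ not identically zero. Wherever $\Delta(s)\neq0$, the vectors $M_1(s),\dots,M_r(s)$ span all the $M_i(s)$. At such points of the strip, \eqref{eq:mellin} yields
\begin{equation}\label{eq:cont}
L(s)=\sum_{i=1}^rx_i(s)M_i(s)-R(s),\qquad x(s)=K(s)^{-1}\big(\rho_{Q_a}(s)+Q_a[R(s)]\big)_{a\leq r}.
\end{equation}
The right-hand side is meromorphic for $\re s>\beta$. So $L$ extends meromorphically to $\C$, and the identity $Q[L]=\rho_Q$ persists for every $Q$. Applying all the functionals to the Laurent coefficients of $L$, we see that its poles are simple and lie at positive even integers.

\textbf{Step 3:} Growth of the continuation.

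Expanding the determinant gives $\Delta(s)=\sum_kd_k\mu_k^s$, absolutely convergent for $\re s\geq\beta$. Only finitely many products of $r$ of the $\lambda_j$ exceed any positive number. We may therefore assume that $1\geq\mu_1>\mu_2>\dots$ and $d_1\neq0$. Then $|\Delta(s)|\geq\frac12|d_1|\mu_1^{\re s}$ when $\re s$ is large. By \eqref{eq:cont}, $L$ has finitely many poles. Hence there are finitely many $b_n\in\mathcal E$, with $n\geq\alpha$ even, such that
\[
H(s)=L(s)-\sum_n\frac{b_n}{n-s}
\]
is entire. Fix $\sigma_0\in(\beta,\alpha)$. The function $H$ is bounded for $\re s\leq\sigma_0$. By Cramer's rule, $\|H(s)\|\leq C\mu_1^{-\re s}$ for $\re s\geq\sigma_1$, if $\sigma_1$ is large. For the same reason, $\|H(s)\|\leq C/|\Delta(s)|$ when $\sigma_0\leq\re s\leq\sigma_1$ and $|\im s|\geq1$.

Choose $y$ such that $\Delta$ has no zero on the segment $[\sigma_0,\sigma_1]+\mathrm{i}y$. Dirichlet's approximation theorem gives $\tau_l\to\infty$ with $\mu_k^{\mathrm{i}\tau_l}\to1$ for every $k$. Thus $\Delta(s\pm\mathrm{i}\tau_l)\to\Delta(s)$ uniformly on this segment. It follows that $H$ is uniformly bounded on the segments at heights $y\pm\tau_l$. By the maximum principle, $H$ is bounded for $\sigma_0\leq\re s\leq\sigma_1$. So $H$ has exponential type.

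For $\re s<\alpha$ we have $H_\ell(s)=\int_0^\infty h(x)e^{sx}dx$, where $h(x)=g_\ell(e^{-x})-\sum_nb_{n,\ell}e^{-nx}$ is square integrable. By the Paley--Wiener theorem, $h$ vanishes for large $x$. Hence $g_\ell(t)=\sum_nb_{n,\ell}t^n$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ica}]
Let $\tilde\xi_j$ be the difference of two independent copies of $\xi_j$. Then
\[
0\leq1-|\phi_{\xi_j}(t)|^2=\mathbb E(1-\cos t\tilde\xi_j)\leq2|t|^\alpha\,\mathbb E|\tilde\xi_j|^\alpha .
\]
So $\log|\phi_{\xi_j}|^2$ is even, continuous and $O(|t|^\alpha)$ near $0$. Part (ii) follows by applying Proposition~\ref{prop:ridge} to the difference of the two expansions of $\log|\phi_X|^2$, where $X$ has the common law.

For (i), note that $\exp F_\ell$ agrees near $0$ with the characteristic function of $\sum_{v_j\in\ell}v_j\tilde\xi_j$. A characteristic function that agrees near $0$ with an entire function agrees with it everywhere. If $F_\ell\equiv0$, the sum is therefore Gaussian by Marcinkiewicz's theorem, and each $\xi_j$ in it is Gaussian by Cram\'er's theorem \cite{lukacs}. The converse is clear.
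\end{proof}

\section{Proofs for Section~\ref{sec:global}}\label{app:global}

\subsection{A Common Set of Orbits}

Throughout this subsection, $(A,\varepsilon)$ and $(B,\eta)$ have the same steady state, and $A$ and $B$ are invertible. Let $F_\ell$ be the components for $(A,\varepsilon)$. By Corollary~\ref{cor:lines}, each of $A$ and $B$ maps $\Lc$ injectively into itself, and its image omits only axes. Moreover,
\begin{equation}\label{eq:transport}
F_{A\ell}(u)=F_\ell(A^Tu)\ \text{ if $A\ell$ is not an axis},\qquad F_{B\ell}(u)\equiv F_\ell(B^Tu)\ \text{ if $B\ell$ is not an axis}.
\end{equation}
Let $\Lper$ be the finite set of lines in $\Lc$ that are fixed by a positive power of $A$.

\begin{lemma}\label{lem:scale}
Let $h$ be continuous near $0\in\R$, with $h(0)=0$ and $h\not\equiv0$. If $h(t)\equiv h(ct)$, then $|c|=1$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $|c|<1$. If $h(t)-h(ct)$ equals the polynomial $P(t)$ near $0$, then $P(0)=0$ and $h(t)=\sum_{k\geq0}P(c^kt)$ is a polynomial near $0$.
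\end{proof}

We use the following result for linear maps. Its hypotheses hold for stable invertible matrices and non-zero vectors.

\begin{theorem}[Ghioca and Nguyen \cite{gn}]\label{thm:gn}
Let $A_1,A_2\in\C^{p\times p}$ have no eigenvalue that is a root of unity, and let $x_i\in\C^p$ have an infinite forward orbit under $A_i$. Then $\{(k,l)\in\Z_{\geq0}^2:A_1^kx_1=A_2^lx_2\}$ is a finite union of sets $\{(k_0+ms,\,l_0+ns):s\in\Z_{\geq0}\}$ with $k_0,l_0,m,n\in\Z_{\geq0}$.
\end{theorem}

\begin{lemma}\label{lem:orbits}
There is a set $\Oc$ of non-zero vectors, a finite union of orbits $\{A^ky:k\in\Z\}$, with the following properties.
\begin{enumerate}
\item The lines meeting $\Oc$ are the $A^k\ell$ with $k\in\Z$ and $\ell\in\Lc\setminus\Lper$. Each meets $\Oc$ in a pair $\pm x$.
\item $B\Oc=\Oc$ and $B\Lper=\Lper$.
\item For each $x\in\Oc$ there are $m,n\geq1$ such that $BA^{ms}x=A^{ns}Bx$ for all $s\in\Z$.
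\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Lc\setminus\Lper$ meets finitely many two-sided $A$-orbits of lines. In each one, choose a line $[y_a]\in\Lc$ such that $A^ky_a$ is mixed for all $k\geq1$. By \eqref{eq:transport}, there are even functions $h_a\not\equiv0$ with
\[
F_{[x]}(u)=h_a(\ip{x}{u})\qquad\text{for }x=\pm A^ky_a,\ k\geq0 .
\]
Call $a$ and $b$ equivalent if $h_a(t)\equiv h_b(ct)$ for some $c\neq0$. Rescale the $y_a$ so that $h_a\equiv h_b$ for equivalent indices. By Lemma~\ref{lem:scale}, $h_a(t)\equiv h_b(ct)$ now implies $c=\pm1$. Put $\Oc=\bigcup_a\{\pm A^ky_a:k\in\Z\}$, and let $\Oc^+$ be the part with $k\geq0$. Property (i) holds.

All but finitely many lines of $\Lc$ meet $\Oc^+$. So for all but finitely many $x\in\Oc^+$, we have $Bx=cx'$ with $x'\in\Oc^+$ mixed, and all but finitely many $x'\in\Oc^+$ arise in this way. By \eqref{eq:transport}, $h_b(t)\equiv h_a(ct)$ for the corresponding indices, so $c=\pm1$. Thus $B$ and $B^{-1}$ each map all but finitely many elements of $\Oc^+$ into $\Oc^+$.

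Fix $a$. Apply Theorem~\ref{thm:gn} to $A_1=BAB^{-1}$, $x_1=By_a$, $A_2=A$ and each $x_2=\pm y_b$. It shows that all large integers are covered by finitely many progressions $k_0+ms$ on which
\[
BA^{k_0+ms}y_a=A^{l_0+ns}x_2\qquad(s\geq0).
\]
Here $m\geq1$, and then $n\geq1$ because the left-hand side is injective in $s$. The difference of the two sides satisfies a linear recurrence in $s$ with non-zero characteristic roots. The identity therefore holds for all $s\in\Z$. The two-sided progressions cover $\Z$, which proves (iii) and $B\Oc\subseteq\Oc$. The same argument gives $B^{-1}\Oc\subseteq\Oc$. Finally, $\Lper$ is the set of lines of $\Lc$ that do not meet $\Oc$, so $B$ permutes it.
\end{proof}

\subsection{Commutativity}

The next lemma is due to Frobenius \cite{frobenius}. We include the classical argument.

\begin{lemma}\label{lem:frob}
Let $R$ and $S$ be unitary matrices that generate a finite group. Suppose that their eigenvalues lie in arcs of length less than $\pi/3$ and less than $\pi$, respectively. Then $RS=SR$.
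\end{lemma}

\begin{proof}
There is a scalar $a$ with $\kappa:=2\|R-aI\|<1$. Put $S_0=S$ and $S_{k+1}=RS_kR^{-1}S_k^{-1}$. For every scalar $c$,
\[
\|S_{k+1}-I\|=\|RS_k-S_kR\|\leq\kappa\|S_k-cI\| .
\]
So $\|S_k-I\|\leq\kappa^k$ for $k\geq1$, and $S_k=I$ for large $k$. Also, $\ip{S_kv}{v}\neq0$ for all $v\neq0$ and $k\geq0$.

Suppose that $R$ commutes with $S_{k+1}$, and hence with $S_kRS_k^{-1}$. For an eigenspace $U$ of $R$, the space $S_kU$ is then $R$-invariant. It is thus the sum of its intersections with $U$ and $U^\perp$. The second intersection is zero, since $\ip{S_kv}{v}\neq0$. So $S_kU=U$, and $R$ commutes with $S_k$. Descending induction finishes the proof.
\end{proof}

\begin{proposition}\label{prop:commute}
Let $(A,\varepsilon)$ and $(B,\eta)$ have the same steady state, with $A$ and $B$ invertible. If $\vartheta(A)<\pi/6$, $\vartheta(B)<\pi/2$ and $\Lc$ spans $\R^p$, then $AB=BA$.
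\end{proposition}

\begin{proof}
The span of any set of lines has a unique finest direct sum decomposition such that each line lies in a summand. Indeed, the pairwise intersections of the summands of two such decompositions form a third. We call the summands \emph{blocks}. If each line lies in one of a family of independent subspaces, then so does each block. In particular, a linear map that preserves each line is scalar on each block.

The group $\Gamma$ generated by $A$ and $B$ permutes the blocks of $\Oc$, and it permutes those of $\Lper$. A non-trivial cycle of blocks under $A$ or $B$ would give an invariant subspace on which that matrix has trace zero. This is impossible, as all eigenvalues have positive real part. So $\Gamma$ preserves every block. The blocks of the two sets together span $\R^p$.

\textbf{Step 1:} A positive power $Z$ of $A$ commutes with $B$.

Let $P_\lambda$ be the projections onto the generalized eigenspaces of $A$, and put $H=\sum_\lambda\log|\lambda|\,P_\lambda$. This is an invertible real polynomial in $A$. For $x\in\Oc$, take $m$ and $n$ from Lemma~\ref{lem:orbits}(iii). Then $Bq(A^m)x=q(A^n)Bx$ for every polynomial $q$. Choose $q$ to agree with the constant $\log|z|$ to order $p$ at each eigenvalue $z$ of $A^m$ or $A^n$. This gives $mBHx=nHBx$, that is,
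\[
H^{-1}B^{-1}HB\,x=(m/n)\,x .
\]
The commutator on the left is therefore a positive scalar on each block of $\Oc$. Its determinant on the block is one, so $m=n$. Taking a common multiple over a basis, we find a power of $A$ that commutes with $B$ on the span of $\Oc$. A further power fixes every line of $\Lper$, and so is scalar on the blocks of $\Lper$. We take this power as $Z$.

\textbf{Step 2:} The center of $\Gamma$ has finite index.

The group $\Gamma$ acts on the finite set of $Z$-orbits in $\Oc$, and on $\Lper$. Let $\gamma$ act trivially on both sets. Then $\gamma$ is scalar on each block of $\Lper$. Each $x\in\Oc$ lies in $\ker(\gamma-Z^t)$ for some $t\in\Z$. These kernels are independent subspaces, because $\gamma$ commutes with $Z$ and $Z^t-Z^{t'}$ is invertible for $t\neq t'$. Hence $\gamma$ equals a power of $Z$ on each block of $\Oc$. It follows that $\gamma$ is central.

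\textbf{Step 3:} Conclusion.

Consider a composition factor of the representation of $\Gamma$ on $\C^p$. The center acts on it by scalars. After $A$ and $B$ are rescaled to have determinant one on this factor, they generate a finite group, which is unitary for a suitable inner product. They commute on the factor by Lemma~\ref{lem:frob}. So $ABA^{-1}B^{-1}$ is unipotent. By Schur's theorem, a group whose center has finite index has a finite commutator subgroup \cite[10.1.4]{robinson}. A unipotent matrix of finite order is the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

\begin{proof}
In both cases $\Lc$ spans $\R^p$, so $AB=BA$ by Proposition~\ref{prop:commute}. Each eigenvalue of $C=A^{-1}B$ is a ratio of eigenvalues of $B$ and $A$, and so has positive real part.

Let $f_i$ and $g_i$ be the functions $\log|\phi|^2$ of the $i$th coordinates of $\varepsilon$ and $\eta$, and let $\psi=\log|\phi_X|^2$. Near the origin,
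\[
\psi(u)-\psi(A^Tu)=\sum_if_i(u_i),\qquad\psi(u)-\psi(B^Tu)=\sum_ig_i(u_i).
\]
Since the matrices commute, we can evaluate $\psi(u)-\psi(A^Tu)-\psi(B^Tu)+\psi(A^TB^Tu)$ in two ways. This gives the finite identity
\begin{equation}\label{eq:finite}
\sum_if_i(u_i)-\sum_if_i(\ip{Be_i}{u})=\sum_ig_i(u_i)-\sum_ig_i(\ip{Ae_i}{u}).
\end{equation}
By Proposition~\ref{prop:ridge}, it holds along each line separately, up to a polynomial.

We claim that a vertex $j$ with $[e_j]\in\Lc$ is a sink for $A$ if and only if it is a sink for $B$. If $A$ fixes $[e_j]$, then it fixes $B[e_j]\in\Lc$. A line $[A^ke_i]$ that is fixed by $A$ equals $[e_i]$. So $B[e_j]$ is an axis, and it is $[e_j]$ because $b_{jj}\neq0$. The converse is symmetric.

Let $J$ be as in (ii), and let $j\in J$. Then $Be_j$ is mixed and $f_j\not\equiv0$. Compare the terms of \eqref{eq:finite} along $[Be_j]$. The columns of each matrix are independent, so there are a unique $i$ and a scalar $c_j$ with
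\[
Be_j=c_jAe_i,\qquad g_i(t)\equiv f_j(c_jt).
\]
In particular $g_i\not\equiv0$, so $[e_i]\in\Lc$. As $Ae_i$ is mixed, $i$ is a sink for neither matrix. Since all diagonal entries are non-zero, no column of $A$ or $B$ lies on $[e_i]$. The terms along this axis give $f_i\equiv g_i$. Hence $i\in J$ and $f_i(t)\equiv f_j(c_jt)$.

Thus $C$ permutes the axes indexed by $J$. A non-trivial cycle would give an invariant subspace on which $C$ has trace zero. So $i=j$ and $c_j>0$, and Lemma~\ref{lem:scale} gives $c_j=1$. As $C$ commutes with $A$, it fixes every $A^ke_j$ with $j\in J$. This proves (ii).

In case (i), $J$ is the set of all non-sinks and every axis lies in $\Lc$. By the claim, $C$ is diagonal. A sink $j$ that is not isolated has a parent $i\in J$, and $CA=AC$ gives $C_{jj}=C_{ii}=1$. This proves (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}\label{app:one}

We need a standard fact from the theory of structural controllability, which began with \cite{lin}. It is used again in Appendix~\ref{app:graphs}.

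\begin{lemma}\label{lem:control}
Let $G$ be any directed graph, let $A\in\R^E$ be generic, and put $W_i=\spn\{A^ke_i:k\geq0\}$. Then $A^p\,\R^{\de(i)}\subseteq W_i$.
\end{lemma}

\begin{proof}
The degree of $\det(I-zA)$ is the largest number of vertices covered by disjoint cycles. Specializing to such a family of cycles gives a square-free polynomial of the same degree. So the non-zero eigenvalues of $A$ are simple, and the same holds for its principal submatrices.

Suppose that $A$ is not nilpotent on $\R^{\de(i)}/W_i$. Then its restriction to $\R^{\de(i)}$ has a complex left eigenvector $y$ with non-zero eigenvalue and $y_i=0$. Let $U$ be the support of $y$. Then $y_U$ is a left eigenvector of $A_{UU}$ for a simple eigenvalue. After scaling, its entries are algebraic over $\Q(A_{UU})$. Some $u\in\de(i)\setminus U$ has an edge into $U$, and the relation $\sum_{v\in U}y_va_{vu}=0$ contradicts genericity.
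\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Since $\R^E$ contains all diagonal matrices, the eigenvalues of $A$ are algebraically independent. In particular, they are distinct and non-zero, and Lemma~\ref{lem:control} gives $W_i=\R^{\de(i)}$. Let $J$ be the set of non-sinks at which $\varepsilon$ is non-Gaussian. A sink in a source component would be isolated, so the sets $\de(i)$, $i\in J$, cover $V$.

For $i\in J$ and $k\geq1$, the vector $A^ke_i$ is mixed. These vectors span $\R^p$, and they lie in the image of $B$ by Corollary~\ref{cor:lines}. So $B$ is invertible and Lemma~\ref{lem:orbits} applies. The lines $A^k[e_i]$ with $k\in\Z$ and $i\in J$ are distinct. They are exactly the lines meeting $\Oc$, and they belong to $\Lc$ only when $k\geq0$.

Lemma~\ref{lem:orbits}(iii) implies that $A^m$ and $A^n$ share an eigenvalue, so $m=n$. Hence $B$ commutes with a power of $A$. This power has distinct eigenvalues, so $B$ commutes with $A$. Choose $x_i\in\Oc\cap[e_i]$ for $i\in J$. Then $Bx_i=\pm A^{d_i}x_{i'}$ for some $d_i\in\Z$ and $i'\in J$.

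We show that $i'=i$. The matrix $\gamma=A^{-d_i}B$ permutes the finitely many $A$-orbits in $\Oc$. So $\gamma^Le_i=A^de_i$ for some $L\geq1$ and $d\in\Z$. Since $\gamma$ is diagonal in the eigenbasis of $A$, it follows that $\gamma e_i=\sum_\lambda\mu_\lambda P_\lambda e_i$ with $\mu_\lambda^L=\lambda^d$. Consider
\[
\prod_{\mu}\ \sum_\lambda\mu_\lambda(P_\lambda)_{ii},
\]
where the product runs over all choices of roots $\mu_\lambda^L=\lambda^d$. By symmetry in the roots and in the eigenvalues, this is a rational function of $A$ over $\Q$. It is regular where the eigenvalues are distinct and non-zero. At a diagonal matrix of this kind, every factor is non-zero. So the product is non-zero at the generic matrix $A$. Therefore $\gamma_{ii}\neq0$, and $i'=i$.

Thus $B=\pm A^{d_i}$ on $W_i$. Stability of $B$ gives $d_i\geq1$. The line $[Ae_i]$ lies in $B\Lc$, so $[A^{1-d_i}e_i]\in\Lc$ and $d_i\leq1$. Hence $C=A^{-1}B$ equals $\pm I$ on each $\R^{\de(i)}$, $i\in J$. It is a diagonal sign matrix that commutes with $A$, and so its signs are constant on connected components.
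\end{proof}

\section{Proofs for Section~\ref{sec:graphs}}\label{app:graphs}

For $i\in V$, let $\tau_i$ be the least $k\geq1$ with $|\ch^k(i)|\leq1$, and put $\tau_i=\infty$ if there is none. For $A\in\R^E$, define
\[
W(A)=\spn\{A^{d-1}e_i:(i,d)\text{ is visible}\}.
\]
If $(i,d)$ is visible and $d>\tau_i$, then $\ch^{\tau_i}(i)=\{i'\}$ for some $i'$. In that case $(i',d-\tau_i)$ is visible, and $A^{d-1}e_i$ is a multiple of $A^{d-\tau_i-1}e_{i'}$. By induction and the Cayley--Hamilton theorem,
\begin{equation}\label{eq:W}
W(A)=\spn\{A^{d-1}e_i:\ 1\leq d<\tau_i,\ d\leq p\}.
\end{equation}

\subsection{The Linking Condition as a Rank Condition}

\begin{lemma}\label{lem:rank}
Fix $j\in V$. If the linking condition holds at $j$, then $W(A)$ projects onto $\R^{\pa(j)}$ for generic $A\in\R^E$. If it fails at $j$, then this projection is not onto for any $A\in\R^E$.
\end{lemma}

\begin{proof}
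The $u$th coordinate of $A^{d-1}e_v$ is the sum of the weights of the paths from $(v,d)$ to $(u,1)$. By the Lindstr\"om--Gessel--Viennot lemma \cite{gv}, a determinant of such path sums is a signed sum over vertex-disjoint path systems. Together with \eqref{eq:W}, this proves the second statement.

Now suppose that a linking exists. Shorten its paths so that only their first nodes are visible. Delete from the unrolled graph all edges that enter visible nodes. Splitting each path at its last visible node shows that this changes the path sum vectors of the visible nodes by a unitriangular transformation. Their span is unchanged. Fix the starting nodes of our linking. It suffices to show that the signed sum over disjoint path systems from these nodes, in the reduced graph, is a non-zero polynomial.

Every non-initial node $(v,d)$ of such a path satisfies $\ch^d(v)=\{j\}$. Let $\delta(v)$ be the least $d\geq0$ with this property. Call a non-initial node $(v,d)$, and any edge entering it, \emph{late} if $d>\delta(v)$. An edge that is not late is determined by its weight $a_{v'v}$, since its head is $(v',\delta(v'))$.

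Suppose that $(v,d)$ is late. Then $\ch^{d-\delta(v)}(j)=\{j\}$. The least $L\geq1$ with $\ch^L(j)=\{j\}$ divides $d-\delta(v)$, so $\ch^{d-L}(v)=\{j\}$. The path through $(v,d)$ therefore continues through late nodes to $(j,L)$, and no node of depth less than $L$ is late. By disjointness, the late nodes of a path system form one segment of one path, ending at $(j,L)$. We call the node $(v_0,d_0)$ preceding this segment the \emph{entry} of the system.

We claim that the monomial of a system determines whether it has an entry, and which one. For $d\geq2$, let $n_d$ be the number of its edges that leave depth $d$. This number depends only on the starting nodes. Let $m_d$ count, with multiplicity, the factors $a_{v'v}$ of the monomial with $\delta(v')=d-1$. If there is no entry, then $m_d=n_d$ for all $d\geq2$. Otherwise, $m_d=n_d$ for $d>d_0$ and $m_{d_0}=n_{d_0}-1$. This determines $d_0$. For $d\geq d_0$, the factors counted by $m_d$ are exactly the non-late edges leaving depth $d$. They show which nodes of depth $d_0$ are used, and which of these is not left by a non-late edge. This determines $v_0$.

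Thus cancellation can occur only among systems with the same entry, or among those without an entry. The latter have distinct monomials. For a fixed entry, the late segment and the non-late edges can be chosen independently, and the sign depends only on the non-late edges. The sum over these systems is then a product of two polynomials. One has positive coefficients, and the other is a signed sum of distinct monomials. So every non-empty class contributes a non-zero polynomial, and the total is non-zero.
\end{proof}

\subsection{Ordering the Impulse Responses}

\begin{lemma}\label{lem:order}
Let $A,B\in\R^E_{\mathrm{stab}}$, with $A$ generic. Suppose that, for every $i\in V$ and every mixed vector $y$,
\begin{equation}\label{eq:count}
\#\{k\geq0:A^ke_i=y\}=\#\{k\geq0:BA^ke_i=y\}.
\end{equation}
Then $B=A$ on $W(A)$.
\end{lemma}

\begin{proof}
Fix $i$. Write $\tau=\tau_i$ and $v_k=A^ke_i$, and let $S_k=\ch^k(i)$ be the support of $v_k$. By stability, the non-zero $v_k$ are distinct. If $\tau<\infty$, then $v_\tau$ is a multiple of some $e_{i'}$, and \eqref{eq:count} for $i'$ shows that the indices $k\geq\tau$ contribute equally to both sides. In all cases, then, each $v_d$ with $1\leq d<\tau$ equals $Bv_k$ for exactly one $k$ with $0\leq k<\tau$.

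Following these preimages backwards from $v_d$ must lead to $v_0$, since $B^n\to0$ and the $v_k$ are bounded. Hence there is a permutation $\pi$ of $\{k:0\leq k<\tau\}$ with
\[
B^ke_i=v_{\pi(k)},\qquad\pi(0)=0 .
\]
As $B\in\R^E$, we have $S_{\pi(k)}\subseteq S_k$. By \eqref{eq:W}, it suffices to show that $\pi$ is the identity.

If $\tau<\infty$, going around the cycles of $\pi$ gives $S_{\pi(k)}=S_k$. The sets $S_1,\dots,S_{\tau-1}$ are distinct, since a repetition would force $\tau=\infty$. So $\pi$ is the identity. From now on, let $\tau=\infty$.

\textbf{Step 1:} The permutation $\pi$ preserves supports.

The sequence $(S_k)$ is eventually periodic. Let $k_0$ be its preperiod and $L$ its least period, so that $S_0,\dots,S_{k_0+L-1}$ are distinct. No set in the periodic part strictly contains another. Indeed, if $k\geq k_0$ and $S_k\supseteq S_{k+c}$ with $c\geq0$, then $S_k\supseteq S_{k+c}\supseteq\dots\supseteq S_{k+Lc}=S_k$. Supports decrease along each orbit of $\pi$. Such an orbit is either finite or has both of its ends in the periodic part. In both cases the support is constant along it. So $S_{\pi(k)}=S_k$, and $\pi$ permutes each residue class modulo $L$ in $\{k\geq k_0\}$.

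\textbf{Step 2:} The displacements are bounded.

Define $s$ by $s(\pi(k))=\pi(k+1)$, and put $r(k)=s(k)-k$. Then $Bv_k=v_{s(k)}$ for all $k$. This is a linear system for $B$ over the field $\Q(A)$, so it has a solution $B'(A)\in\Q(A)^E$. Treat the entries of $A$ as indeterminates and replace $A$ by $tA$. We obtain $B'(tA)v_k=t^{r(k)}v_{s(k)}$. The coefficients $B_r\in\Q(A)^E$ of the Laurent expansion $B'(tA)=\sum_rt^rB_r$ thus satisfy
\begin{equation}\label{eq:graded}
B_rv_k=\begin{cases}v_{k+r}&\text{if }r=r(k),\\0&\text{otherwise.}\end{cases}
\end{equation}
Vectors $v_k$ with distinct values of $r(k)$ are therefore linearly independent. So $r(k)$ takes finitely many values.

\textbf{Step 3:} We have $\pi(k)=k$ for large $k$.

The identities \eqref{eq:graded} hold in $\Q(A)$, so in this step we may give the edges positive generic weights. Every vertex of $\bigcup_{k\geq k_0}S_k$ has a parent in this set. Hence a source component $U$ of the subgraph induced on it contains a cycle. Let $\bar v_k$ be the restriction of $v_k$ to $U$. For $k\geq k_0$ and any $N\in\R^E$, the restriction of $Nv_k$ to $U$ is $N_{UU}\bar v_k$.

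Let $\rho$ be the Perron root of the irreducible matrix $A_{UU}$, and let $U_a$, $a\in\Z/q\Z$, be its cyclic classes. Let $z_a$ be the part of the Perron vector supported on $U_a$. By the Perron--Frobenius theorem,
\[
\rho^{-k}\bar v_k=\sum_ax_{a-k}z_a+o(1).
\]
Here the constants $x_a\geq0$ are not all zero, and for $k\geq k_0$ we have $x_{a-k}>0$ exactly when $S_k$ meets $U_a$.

Fix a set $S$ in the periodic part. Let $r$ be a value of $r(k)$ for infinitely many $k$ with $S_k=S$. Along these $k$, the vector $\rho^{-k}(B_r)_{UU}\bar v_k=\rho^{-k}\bar v_{k+r}$ does not tend to zero. So $(B_r)_{UU}z_a\neq0$ for some class $U_a$ that meets $S$. The vectors $(B_r)_{UU}z_a$ have disjoint supports, contained in the sets $U_{a+1}$. Hence $B_rv_k\neq0$ for all large $k$ with $S_k=S$, and \eqref{eq:graded} gives $r(k)=r$ for these $k$.

By Step 1, $\pi(k+1)-\pi(k)=r(\pi(k))$ is now eventually periodic with period $L$. So $\pi$ is eventually affine on each residue class. A permutation of an infinite arithmetic progression that is eventually affine is eventually the identity.

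\textbf{Step 4:} The permutation $\pi$ is the identity.

Both matrices preserve $\R^{\de(i)}$ and $W_i=\spn\{v_k:k\geq0\}$. Put $Y=A^p\,\R^{\de(i)}$. The matrix $A$ is invertible on $Y$, and by Lemma~\ref{lem:control} we have $Y=\spn\{v_k:k\geq h\}$ for every $h\geq p$. So $B=A$ on $Y$ by Step 3.

Among matrices in $\R^E$, a generic one has the largest number of non-zero eigenvalues on $\R^{\de(i)}$, counted with multiplicity. This number is $\dim Y$. The matrix $A+B\in\R^E$ equals $2A$ on $Y$, so it is nilpotent on $W_i/Y$.

Let $h$ be least with $v_h\in Y$. For $k\geq h$ we have $s(k)=k+1$. The vectors $v_0,\dots,v_{h-1}$ form a basis of $W_i/Y$, in which $A+B$ is the non-negative matrix $v_k\mapsto v_{k+1}+v_{s(k)}$. If $s(k)\leq k<h$, its graph contains the cycle $s(k)\to s(k)+1\to\dots\to k\to s(k)$, which contradicts nilpotency. So $s(k)>k$ for all $k$. Thus $\pi$ is increasing, and it is the identity.
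\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphs}}

\begin{proof}
Suppose first that the linking condition fails at $j$, and take any parameter. By Lemma~\ref{lem:rank}, some $y\neq0$ supported on $\pa(j)$ is orthogonal to $W(A)$. Put $B=A+te_jy^T$, which lies in $\R^E_{\mathrm{stab}}$ for small $t$. If $(i,k+1)$ is visible, then $BA^ke_i=A^{k+1}e_i$. Otherwise, both vectors are supported on $\ch^{k+1}(i)$, which has at most one element, so their tensor powers are diagonal. By \eqref{eq:cum}, $T_m-B\cdot T_m$ is diagonal for every $m$, and it tends to $\mathrm{diag}(w^{(m)})$ as $t\to0$. The fiber is therefore infinite. This proves the last statement and the implication (iii)$\Rightarrow$(i). The implication (ii)$\Rightarrow$(iii) is trivial.

Now assume (i). Let $(A,w^{(2)},w^{(3)},\dots)$ be a generic infinite real family with $A$ stable, and define
\[
\mathcal Z_n=\{B\in\C^E:\ T_m-B\cdot T_m\text{ is diagonal for }2\leq m\leq n\}.
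\]
We claim that $A$ is the only real stable matrix in $\bigcap_n\mathcal Z_n$. Let $B$ be such a matrix. The field $\Q(A,B)$ has finite transcendence degree. So there is an $m_0$ such that, for each $m\geq m_0$, the numbers $w_i^{(m)}$, $i\in V$, are linearly independent over this field. The inner sums in \eqref{eq:cum} have entries in $\Q(A)$. Hence, for each $i$ and each $m\geq m_0$, the tensor
\[
\sum_{k\geq0}\big((A^ke_i)^{\otimes m}-(BA^ke_i)^{\otimes m}\big)
\]
is diagonal. For $a\neq b$, consider the signed measure $(x_ax_b)^{m_0}\sum_k(\delta_{A^ke_i}-\delta_{BA^ke_i})$ on $\R^p$. It is finite and compactly supported, and all its moments vanish, so it is zero. This gives \eqref{eq:count}. By Lemma~\ref{lem:order}, $B-A$ vanishes on $W(A)$. Its $j$th row is supported on $\pa(j)$, so this row is zero by Lemma~\ref{lem:rank}. The claim follows.

The varieties $\mathcal Z_n$ decrease, so there is an $n_0$ with $\mathcal Z_n=\mathcal Z_{n_0}$ for all $n\geq n_0$. Each of these equalities is a constructible condition over $\Q$ on finitely many parameters. The same $n_0$ therefore works for every generic family.

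Let $n\geq n_0$. Any generic parameter of the $n$th-order model extends to a generic infinite family. The matrix of every point in its fiber lies in $\mathcal Z_n=\bigcap_m\mathcal Z_m$, and so equals $A$. The Lyapunov equations then determine the error cumulants. Thus the set of parameters whose fiber has a second point contains no generic parameter. This set is semialgebraic and has empty interior, so it lies in a proper algebraic subset. This proves (ii).
\end{proof}

\end{document}
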